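\documentclass[a4paper,12pt,leqno]{amsart}

\usepackage{amssymb,hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{notn}[theo]{Notation}
\newtheorem{question}[theo]{Question}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\RM}{{\mathbb R}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\QM}{{\mathbb Q}}
\newcommand{\Fp}{{\mathbb F}_p}

\begin{document}

\title[Obstructions to CR structures]{Obstructions modulo $p$\\ to the existence of CR structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a constraint modulo $p$ on the topology of closed strictly pseudoconvex CR manifolds.
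In every odd dimension at least five, it yields contact rational homology spheres with finite
fundamental group that carry no such structure, although their universal covers bound Stein
domains. We also give a necessary and sufficient condition for existence on a large class of
five-manifolds.
\end{abstract}

\maketitle

\section{Introduction.}

This paper deals with the existence problem of CR geometry: which closed manifolds carry a
strictly pseudoconvex integrable CR structure?

Such a structure determines a Cartan bundle and a Cartan connection, which Herzlich
\cite{herzlich} builds directly from the contact distribution and its complex structure. If
integrability is dropped, a canonical Cartan connection still exists \cite{cap-schichl}, and the
existence problem is one of bundle theory. Indeed every contact distribution has a compatible
complex structure, and Borman, Eliashberg and Murphy \cite{bem} have shown that every closed
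almost contact manifold is contact. What remains is the topological content of integrability,
which is a genuine condition in dimension $2n+1\geq 5$.

The obstructions we know of in the literature come from Hodge theory, and they only concern
rational cohomology. Bungart \cite{bungart} and Popescu-Pampu \cite{pp} proved that a product of
rational classes of degrees at most $n-1$ vanishes as soon as its total degree is at least $n+2$,
following work of Durfee and Hain \cite{durfee-hain} on links of singularities. Takeuchi
\cite{takeuchi} proved that products of rational Chern classes vanish in the same range. There
are integral obstructions to the existence of a smooth \emph{Stein} filling, and Bowden, Crowley
and Stipsicz \cite{bcs} have determined them completely. These do not obstruct CR structures in
general, as lens spaces show. Thus none of these results can rule out a CR structure on a
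rational homology sphere.

We prove here a constraint with finite coefficients. If $p$ is an odd prime and $2n+1$ classes
in $H^1(M;\Fp)$ have a non-zero product on a closed CR manifold $M$, then $\pi_1(M)$ contains two
\emph{commuting} elements on which these classes take linearly independent values (Theorem
\ref{th:cup}). Our main result follows (Theorem \ref{th:main}): in every odd dimension at least
five there are stably parallelizable rational homology spheres, with fundamental group a finite
$p$-group, that are not homotopy equivalent to any closed CR manifold. They carry contact
structures, and their universal covers do carry CR structures. In the last section we solve the
existence problem for five-manifolds whose fundamental group is torsion-free and hyperbolic or
$\mathrm{CAT}(0)$, provided that $c_1$ takes the value $1$ on some sphere (Theorem
\ref{th:five}). We do not obtain a characterization in general, and the method gives nothing for
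simply connected manifolds.

The proof studies how a covering of $M$ ramifies in a complex filling. The idea of controlling
ramification by commuting pairs comes from the work of Saltman \cite{saltman} and Bogomolov
\cite{bogomolov} on Noether's problem, and our $p$-groups are of the kind they use. It was applied
to group actions on surfaces by Samperton \cite{samperton} and by \'Angel, Samperton, Segovia and
Uribe \cite{assu}.

\bigskip

\section{CR manifolds and their fillings}

In all that follows, a \emph{CR manifold} is a closed connected smooth manifold $M$ of dimension
$2n+1\geq 5$ with a contact distribution $H=\ker\theta$ and a formally integrable complex
structure $J$ on $H$, such that $d\theta(\cdot,J\cdot)$ is a positive definite symmetric form.
It is oriented by $\theta\wedge(d\theta)^n$. An \emph{almost contact structure} is a reduction of
the structure group of $TM$ to $U(n)$.

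We need two classical facts. The first is due to Rossi \cite{rossi}, Boutet de Monvel \cite{bdm},
and Harvey and Lawson \cite{hl}; see also \cite{pp}. A CR manifold $M$ is the boundary of a
compact connected normal complex space $X$ of dimension $n+1$, whose singular set $\Sigma$ is
finite and lies in the interior. Moreover $X$ carries a smooth strictly plurisubharmonic function
$\varphi_0\leq 0$ that vanishes exactly on $M$, with non-zero differential there.

The second is Hironaka's theorem \cite{hironaka}. Blowing up $\Sigma$, and then finitely many
centres lying above $\Sigma$, one obtains a compact complex manifold $W$ with boundary $M$. The
preimage of $\Sigma$ is a divisor
$$ E=D_1\cup\dots\cup D_m $$
with simple normal crossings, and $W\setminus E=X\setminus\Sigma$. Here each $D_i$ is smooth and
connected, and $E$ may be empty. Since $W\to X$ is a composition of blow-ups, there are integers
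$a_i>0$ such that
\begin{equation}\label{eq:ample}
\mathcal O(-A) \ \textrm{ is ample on each } D_i, \ \textrm{ where } \ A=\sum_j a_jD_j .
\end{equation}

The next lemma is standard Morse theory. It allows us to extend any covering of $M$ to the
complement of $E$.

\begin{lem}\label{lem:pi1}
The inclusion induces an isomorphism $\pi_1(M)\to\pi_1(W\setminus E)$.
\end{lem}

\begin{proof}
For each $s\in\Sigma$, choose a local embedding $z_s$ of $X$ into the unit ball of a complex
vector space, with $z_s(s)=0$. Choose a cut-off function $\chi_s\geq 0$, equal to $1$ near $s$ and
supported in the domain of $z_s$, away from $M$. If $\varepsilon>0$ is small, then
$$ \varphi=\varphi_0+\varepsilon\sum_{s\in\Sigma}\chi_s\log|z_s|^2 $$
is strictly plurisubharmonic on $X\setminus\Sigma$. It is a proper map to $(-\infty,0]$, and $M$ is
its regular zero level. A perturbation away from $M$, small in the fine $C^2$ topology, makes it a
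Morse function with the same properties.

The critical points of $\varphi$ have index at most $n+1$, so those of $-\varphi$ have index at
least $n+1\geq 3$. Up to homotopy, $X\setminus\Sigma$ is therefore obtained from $M$ by attaching
cells of dimension at least $3$.
\end{proof}

\begin{notn}
Let $F$ be a union of components of $E$. We denote by $b_F:W_F\to W$ the oriented real blow-up
along the components of $F$. In local coordinates where $F=\{z_1\cdots z_q=0\}$, it replaces each
of $z_1,\dots,z_q$ by its polar coordinates in $[0,\infty)\times S^1$. We set
$$ L_F=b_F^{-1}(F), \ \ \textrm{ and } \ \ D_i^F=b_F^{-1}(D_i) \ \textrm{ for } D_i\subset F . $$
We let $S_i$ be the normal circle bundle of $D_i\setminus\bigcup_{j\neq i}D_j$ in $W$. Its
positively oriented fibre is the \emph{meridian} $\gamma_i$.
\end{notn}

The following properties are read off from the local model.

\begin{itemize}
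\item[(B1)] $W_F$ is a compact oriented manifold with corners. As a topological manifold, its
boundary is $M\sqcup L_F$. The inclusion of $W\setminus F$ in $W_F$ is a homotopy equivalence.
\smallskip
\item[(B2)] The sets $D_i^F$ are compact connected manifolds with corners. They cover $L_F$, and
no point belongs to more than $n+1$ of them.
\smallskip
\item[(B3)] $D_i^F$ is a principal circle bundle over the blow-up of $D_i$ along the other
components of $F$. In particular $\gamma_i$ is central in $\pi_1(D_i^F)$. The inclusion
$S_i\subset D_i^F$ is onto on fundamental groups.
\smallskip
\item[(B4)] If two components $D_i$ and $D_j$ of $F$ meet, then $D_i^F$ contains a fibre of the
circle bundle $D_j^F$.
\end{itemize}

Finally, by transversality, the map $\pi_1(W\setminus E)\to\pi_1(W\setminus F)$ is onto, and its
kernel is normally generated by the meridians of the components of $E$ that are not in $F$.

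\bigskip

\section{Cup products and commuting loops}

We now fix an odd prime $p$. A class in $H^1(M;\Fp)$ will also be viewed as a homomorphism from
$\pi_1(M)$ to $\Fp$.

\begin{theo}\label{th:cup}
Let $M$ be a CR manifold of dimension $2n+1\geq 5$, and let $x_1,\dots,x_k$ be classes in
$H^1(M;\Fp)$, with $k\geq n+2$. Let $c$ be a product of Chern classes of $(H,J)$, possibly
$c=1$. Suppose that
$$ x_1\cdots x_k\, c \ \textrm{ is a non-zero element of } \ H^{2n+1}(M;\Fp). $$
Then $\pi_1(M)$ contains two commuting elements whose images under
$$ \rho=(x_1,\dots,x_k):\pi_1(M)\longrightarrow\Fp^{\,k} $$
are linearly independent.
\end{theo}

\begin{ex}[quotients of the Heisenberg group]
Over $\QM$, such a product is always zero. This is false modulo $p$, even when the Cartan
connection is flat. Let $\mathcal L$ be an ample line bundle on an abelian variety of dimension
$n$, with a metric of translation-invariant curvature, and let $M$ be the unit circle bundle of
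$\mathcal L^{-p}$. Its Euler class vanishes modulo $p$, so there is a class $x_0\in H^1(M;\Fp)$
equal to $1$ on the fibre. If $x_1,\dots,x_{2n}$ is a basis of the first cohomology of the base,
then $x_0x_1\cdots x_{2n}\neq 0$. Here one of the two commuting elements can be taken to be the
fibre.
\end{ex}

The proof uses the following form of the Lusternik--Schnirelmann argument.

\begin{lem}\label{lem:ls}
Let $L$ be a compact topological manifold, covered by finitely many compact locally contractible
subsets $K_i$, such that no point belongs to more than $n+1$ of them. If the classes
$y_0,\dots,y_n\in H^1(L;\Fp)$ vanish on every $K_i$, then $y_0\cdots y_n=0$.
\end{lem}

\begin{proof}
A class that vanishes on $K_i$ also vanishes on a neighbourhood of $K_i$. We can thus choose open
sets $O_i\supset K_i$ on which all the $y_j$ vanish, so small that no point belongs to more than
$n+1$ of them. A partition of unity gives a map $f$ from $L$ to the nerve of this covering. The
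nerve has dimension at most $n$, and the preimage of the open star of the vertex $i$ is contained
in $O_i$.

For $0\leq j\leq n$, consider the open stars, in the barycentric subdivision, of the barycentres
of the $j$-simplices. They are pairwise disjoint, and each is contained in the open star of a
vertex of the original nerve. Let $U_j$ be the preimage of their union. The sets $U_0,\dots,U_n$
cover $L$, and each $U_j$ is a disjoint union of open subsets of the $O_i$. Hence $y_j$ vanishes
on $U_j$ and comes from $H^1(L,U_j;\Fp)$. The product then comes from
$H^{n+1}(L,U_0\cup\dots\cup U_n;\Fp)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cup}]
We assume that any two commuting elements of $\pi_1(M)$ have linearly dependent images under
$\rho$, and we show that $x_1\cdots x_k\,c=0$.

By Lemma \ref{lem:pi1} and (B1), we may regard $\rho$ as a homomorphism on $\pi_1(W_E)$, with the
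same property. Set $v_i=\rho(\gamma_i)$, and let $R$ be the union of those $D_i$ for which
$v_i\neq 0$. Then $\rho$ factors through $\pi_1(W\setminus R)$, so the classes $x_1,\dots,x_k$
extend to $W_R$. Since $TW|_M\simeq H\oplus\CM$, the class $c$ extends to $W$, and therefore to
$W_R$. We keep the same names for these extensions.

\smallskip

Let $D_i$ be a component of $R$. The image of $\pi_1(S_i)$ in $\pi_1(W_E)$ commutes with
$\gamma_i$. As $v_i\neq 0$, our assumption forces $\rho$ to map it into the line $\Fp\,v_i$. By
(B3),
\begin{equation}\label{eq:line}
\rho\left(\pi_1(D_i^R)\right)=\Fp\,v_i .
\end{equation}
If another component $D_j$ of $R$ meets $D_i$, then (B4) and \eqref{eq:line} give
$\Fp\,v_j=\Fp\,v_i$. This line thus depends only on the connected component of $R$ that contains
$D_i$.

\smallskip

Fix a connected component $R'$ of $R$, and set $L'=b_R^{-1}(R')$. It is a closed topological
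manifold, which is open and closed in $L_R$. Choose a basis $\lambda_0,\dots,\lambda_{k-1}$ of
linear forms on $\Fp^{\,k}$ such that all but the last one vanish on the line attached to $R'$.
Put $y_j=\lambda_j\circ\rho$. Since $p$ is odd, the cup product of classes of degree one is
alternating, so that
$$ x_1\cdots x_k=\mu\, y_0\cdots y_{k-1} \ \ \textrm{ for some } \mu\in\Fp^{*} . $$
As $k\geq n+2$, formula \eqref{eq:line} shows that $y_0,\dots,y_n$ vanish on $D_i^R$ for every
component $D_i$ of $R'$. By (B2) and Lemma \ref{lem:ls}, their product vanishes on $L'$. Hence so
does $x_1\cdots x_k$.

\smallskip

This holds for every $R'$, so $x_1\cdots x_k\,c$ vanishes on $L_R$. This class is defined on the
compact oriented manifold $W_R$, and it therefore evaluates to zero on the boundary
$M\sqcup L_R$. It follows that it evaluates to zero on $M$. As $M$ is connected, it is zero in
$H^{2n+1}(M;\Fp)$.
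\end{proof}

\bigskip

\section{Rational homology spheres without CR structures}

To apply Theorem \ref{th:cup}, we need finite groups that have few commuting pairs and yet
support a long product of classes of degree one. These two requirements are compatible because a
number of relations that is \emph{linear} in the rank is enough to exclude commuting pairs.

We set $d=2n+1$ and $r=2d^2$. For a commutative ring $\Lambda$ and $3\leq s\leq 2r-1$, we define
bilinear forms on $\Lambda^r$ by
$$ \beta_s(u,v)=\sum_{i<j,\ i+j=s}u_iv_j , \ \ \ \ \omega_s(u,v)=\beta_s(u,v)-\beta_s(v,u) . $$

\begin{defi}
The group $N(\Lambda)$ is the set $\Lambda^r\times\Lambda^{2r-3}$ with the product
$$ (u,z)\cdot(v,w)=\left(u+v\, ,\ z+w+(\beta_s(u,v))_s\right) . $$
We write $G_p=N(\Fp)$. This is a two-step nilpotent group of order $p^{3r-3}$.
\end{defi}

\begin{lem}\label{lem:comm}
If $(u,z)$ and $(v,w)$ commute in $G_p$, then $u$ and $v$ are linearly dependent.
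\end{lem}

\begin{proof}
The two elements commute if and only if $\omega_s(u,v)=0$ for all $s$. Suppose that $u$ and $v$
are independent. A change of basis in the plane they span multiplies all the $\omega_s(u,v)$ by
the same non-zero scalar. We may thus assume that the first non-zero coordinates of $u$ and $v$
are $u_i$ and $v_j$, with $i<j$. Then $\omega_{i+j}(u,v)=u_iv_j\neq 0$.
\end{proof}

We turn to the compact nilmanifold $Z=N(\ZM)\backslash N(\RM)$, whose fundamental group is
$N(\ZM)$. The coordinates $u_i$ define classes $e_i\in H^1(Z;\ZM)$.

\begin{lem}\label{lem:nil}
There are indices $i_1<\dots<i_d$ such that $e_{i_1}\cdots e_{i_d}$ is non-zero in $H^d(Z;\QM)$.
\end{lem}

\begin{proof}
By Nomizu's theorem \cite{nomizu}, the real cohomology of $Z$ is that of the complex of
left-invariant forms on $N(\RM)$. This is the exterior algebra on the closed forms $du_i$, which
represent the $e_i$, and the forms
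$$ f_s=dz_s-\sum_{i<j,\ i+j=s}u_i\,du_j , \ \ \textrm{ with } \ \
df_s=-\sum_{i<j,\ i+j=s}du_i\wedge du_j . $$
The differential lowers the degree in the $f_s$ by exactly one. Hence a $d$-form in the $du_i$
alone is exact only if it equals $\sum_s df_s\wedge\eta_s$, where the $\eta_s$ are $(d-2)$-forms
in the $du_i$. It is therefore enough to check that
$$ \binom{r}{d}>(2r-3)\binom{r}{d-2} , $$
or equivalently that $(r-d+2)(r-d+1)>(2r-3)\,d\,(d-1)$. For $r=2d^2$, the difference between the
two sides of the last inequality is $10d^2-6d+2>0$.
\end{proof}

Here is the main result of the paper.

\begin{theo}\label{th:main}
Let $n\geq 2$. For all but finitely many primes $p$, there is a closed connected oriented smooth
manifold $M$ of dimension $2n+1$ with the following properties.
\begin{itemize}
\item[(i)] The fundamental group of $M$ is the finite $p$-group $G_p$, and $M$ has the rational
homology of a sphere.
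\item[(ii)] $M$ is stably parallelizable and carries a contact structure.
\item[(iii)] The universal cover of $M$ is the boundary of a Stein domain.
\item[(iv)] No CR manifold of dimension $2n+1$ maps to $M$ with degree prime to $p$.
\end{itemize}
In particular, no closed manifold homotopy equivalent to $M$ carries a strictly pseudoconvex CR
structure.
\end{theo}

\begin{rem}
By (iv), the connected sum of $M$ with any closed oriented manifold carries no CR structure
either. There is no analogue in dimension $3$, where every closed oriented manifold is contact
and integrability is automatic.
\end{rem}

\begin{proof}[Proof of Theorem \ref{th:main}]
A \emph{framing} will mean a trivialization of the stable tangent bundle. By Serre's theorem
\cite{serre}, the framed bordism group $\Omega^{\mathrm{fr}}_d$ is finite, and the natural map
$\Omega^{\mathrm{fr}}_d(Z)\otimes\QM\to H_d(Z;\QM)$ is an isomorphism. Lemma \ref{lem:nil} thus
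provides a closed framed $d$-manifold $P_0$ with a map to $Z$, on which the pull-back of
$e_{i_1}\cdots e_{i_d}$ has non-zero integral. Let $P$ be the disjoint union of
$|\Omega^{\mathrm{fr}}_d|$ copies of $P_0$, and set
$$ q=\langle e_{i_1}\cdots e_{i_d},[P]\rangle\in\ZM\setminus\{0\} . $$
We take for $p$ any odd prime that does not divide $q$. Reduction modulo $p$ gives a map
$Z\to BG_p$, and hence a map $P\to BG_p$. Let $x_1,\dots,x_d\in H^1(BG_p;\Fp)$ be the coordinates
$u_{i_1},\dots,u_{i_d}$. Every manifold $M$ that is framed bordant to $P$ over $BG_p$ satisfies
\begin{equation}\label{eq:nonzero}
\langle x_1\cdots x_d,[M]\rangle=q\neq 0 \ \ \textrm{ in } \Fp .
\end{equation}

\smallskip

We now choose $M$ in this bordism class. The space $BG_p$ has a model with finite skeleta. Framed
surgery below the middle dimension (\cite[Proposition 4]{kreck}, see also \cite[\S 2]{bcs})
therefore makes the map $M\to BG_p$ $n$-connected. Since $n\geq 2$, we get $\pi_1(M)=G_p$, and the
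universal cover $\widetilde M$ is $(n-1)$-connected. The map
$H_*(\widetilde M;\QM)\to H_*(M;\QM)$ is onto. Thus $H_j(M;\QM)=0$ for $0<j<n$, and by the
Hurewicz theorem $H_n(M;\QM)$ is spanned by spherical classes.

Suppose that $\sigma\in\pi_n(M)$ is non-zero in $H_n(M;\QM)$. It is null-homotopic in $BG_p$, and
$2n<d$, so we can perform a framed surgery over $BG_p$ on an embedded sphere representing it. Let
$M'$ be the result and $T$ the trace. The homotopy groups $\pi_j$ with $j<n$ are unchanged. Up to
homotopy, $T$ is obtained from $M$ by attaching a cell along $\sigma$, and from $M'$ by attaching a
cell along a small $n$-sphere $\sigma'$ linking $\sigma$. Hence
$$ H_n(M;\QM)/\langle\sigma\rangle\ \simeq\ H_n(T;\QM)\ \simeq\
H_n(M';\QM)/\langle\sigma'\rangle . $$
By Poincar\'e duality, some $(n+1)$-cycle of $M$ has non-zero intersection number with $\sigma$.
Its part outside a tubular neighbourhood of the sphere shows that a non-zero multiple of $\sigma'$
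is a boundary in $M'$. So $b_n(M')=b_n(M)-1$. After finitely many such surgeries we reach a
manifold, still called $M$, with $b_n(M)=0$. It satisfies (i) by Poincar\'e duality.

\smallskip

The bundle $TM\oplus\RM$ is stably trivial and has rank $d+1$, so it is trivial. It thus has a
complex structure, which induces an almost contact structure on $M$. Every closed almost contact
manifold is contact \cite{bem}, and this gives (ii).

\smallskip

Lifting the bordism between $M$ and $P$ to the $G_p$-coverings, we see that $\widetilde M$ is
framed bordant to $|\Omega^{\mathrm{fr}}_d|$ copies of a covering of $P_0$. Hence $\widetilde M$
bounds a compact framed manifold $Y$ of dimension $2n+2\geq 6$. By surgery in the interior, we may
take $Y$ to be $n$-connected. As $\widetilde M$ is $(n-1)$-connected, both manifolds are simply
connected and the pair $(Y,\widetilde M)$ is $n$-connected. By Smale's theorem \cite{smale}, $Y$
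has a handle decomposition with handles of index at most $n+1$. It is also parallelizable, hence
almost complex. Eliashberg's theorem \cite{eliashberg} states that a compact manifold of
dimension $2n+2\geq 6$ with these two properties is diffeomorphic to a Stein domain. This proves
(iii).

\smallskip

Finally, suppose that a CR manifold $M_1$ of dimension $d$ maps to $M$ with degree prime to $p$.
By \eqref{eq:nonzero}, the classes $x_1,\dots,x_d$ have a non-zero product on $M_1$. We apply
Theorem \ref{th:cup} with $k=d$ and $c=1$. It gives two commuting elements of $\pi_1(M_1)$ on which
$(x_1,\dots,x_d)$ takes independent values. Their images $(u,z)$ and $(v,w)$ in $G_p$ commute, and
$u$ and $v$ are independent. This contradicts Lemma \ref{lem:comm} and proves (iv).
\end{proof}

Lifting the contact structure of (ii) to the universal cover, we obtain:

\begin{cor}
In every odd dimension at least five, there is a simply connected CR manifold with a free smooth
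action of a finite $p$-group that preserves some contact structure, but preserves no strictly
pseudoconvex CR structure.
\end{cor}

\begin{question}
Is there a \emph{simply connected} almost contact rational homology sphere that carries no
strictly pseudoconvex CR structure?
\end{question}

\bigskip

\section{Translation lengths and dimension five}

For finite groups the ramification along $E$ cannot be avoided. For many torsion-free groups it
does not occur at all, and we shall deduce from this an existence criterion. We write $C(g)$ for
the centralizer of an element $g$.

\begin{defi}
A \emph{translation length} on a group $G$ is a function $\ell:G\to[0,\infty)$, invariant under
conjugation and vanishing exactly at $1$, with the following property: for each $g\neq 1$ there is
a homomorphism $\tau_g:C(g)\to\RM$ such that $\tau_g(g)=\ell(g)$ and $|\tau_g|\leq\ell$ on $C(g)$.
\end{defi}

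\begin{ex}
In a torsion-free word-hyperbolic group, the centralizer of each $g\neq 1$ is infinite cyclic, and
the stable word length $\ell(g)=\lim|g^k|/k$ is positive \cite[III.$\Gamma$.3]{bh}. Since
$\ell(h^k)=|k|\,\ell(h)$, this is a translation length.

Suppose next that $G$ acts freely and by semisimple isometries on a complete $\mathrm{CAT}(0)$
space. This covers all torsion-free groups that act properly and cocompactly on such a space. Let
$\ell(g)$ be the minimal displacement of $g$. For $g\neq 1$, the set where it is attained is closed
and convex, and splits as the product of $\RM$ with another space. The group $C(g)$ preserves this
set and its splitting, and acts on $\RM$ by translations \cite[II.6.8]{bh}. This defines $\tau_g$.
The minimal displacement of an isometry can be computed on any non-empty invariant closed convex
set \cite[II.6.2]{bh}, whence $|\tau_g|\leq\ell$.
\end{ex}

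The next argument rests on the negativity of exceptional divisors. It goes back to Mumford
\cite{mumford}; see Kashiwara \cite{kashiwara} for a related use with linear monodromy.

\begin{prop}\label{prop:extend}
Let $M$ be a CR manifold, and let $G$ be a group with a translation length. Then every
homomorphism $\rho:\pi_1(M)\to G$ factors through $\pi_1(W)$. In particular, the class of $M$ in
the complex bordism group $\Omega^U_{2n+1}(BG)$ is zero.
\end{prop}

\begin{proof}
We regard $\rho$ as defined on $\pi_1(W_E)$ and set $\ell_j=\ell(\rho(\gamma_j))$. We must show
that all the $\ell_j$ vanish. Suppose they do not. With the integers $a_j$ of \eqref{eq:ample},
choose $i$ such that
$$ t=\ell_i/a_i=\max_j\ \ell_j/a_j>0 . $$
By \eqref{eq:ample}, $D_i$ is projective. General hyperplane sections cut out a smooth connected
curve $C\subset D_i$ that meets the other components transversally and avoids their mutual
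intersections. For a point $y\in C\cap D_j$ with $j\neq i$, the fibre $b_E^{-1}(y)$ is the product
of the normal circles of $D_i$ and $D_j$. We let $\delta_y\subset D_i^E$ be a copy of the second
circle.

Take a smooth section of the normal bundle of $D_i$ over $C$, with non-degenerate zeros away from
the points $y$. Remove from $C$ small discs around these zeros, and replace each $y$ by its circle
of directions. The direction of the section maps the resulting compact surface to $D_i^E$.
Computing the boundary of this surface gives
\begin{equation}\label{eq:relation}
(D_i\cdot C)\,\gamma_i+\sum_y\delta_y=0 \ \ \textrm{ in } H_1(D_i^E;\ZM) .
\end{equation}

Choose a base point in $D_i^E$ and set $g=\rho(\gamma_i)$. By (B3), $\rho$ maps $\pi_1(D_i^E)$ into
$C(g)$. Hence $\tau_g\circ\rho$ defines a homomorphism from $H_1(D_i^E;\ZM)$ to $\RM$. Its value on
$\gamma_i$ is $\ell_i$. For $y\in D_j$, the loop $\delta_y$ is freely homotopic to $\gamma_j$ in
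$W_E$, so the value on $\delta_y$ is at most $\ell_j$. Applying this homomorphism to
\eqref{eq:relation}, we find
$$ 0\ \leq\ \sum_j\ell_j\,(D_j\cdot C)\ \leq\ t\sum_j a_j\,(D_j\cdot C)\ =\ t\,(A\cdot C) . $$
The second inequality holds because $\ell_i=t\,a_i$ and $D_j\cdot C\geq 0$ for $j\neq i$. But
$A\cdot C<0$ by \eqref{eq:ample}, which is a contradiction.

Thus $\rho$ kills all the meridians and factors through $\pi_1(W)$. The classifying map $M\to BG$
then extends to the complex manifold $W$.
\end{proof}

\begin{theo}\label{th:five}
Let $M$ be a closed connected $5$-manifold with an almost contact structure $\xi$. Suppose that
$\pi=\pi_1(M)$ has a translation length, and that $c_1(\xi):\pi_2(M)\to\ZM$ is onto. Then the
following are equivalent:
\begin{itemize}
\item[(a)] $\xi$ is homotopic to a strictly pseudoconvex CR structure;
\item[(b)] the class of $(M,\xi)$ in $\Omega^U_5(B\pi)$ is zero;
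\item[(c)] $\xi$ is homotopic to the CR structure of the boundary of a Stein domain.
\end{itemize}
\end{theo}

\begin{proof}
Proposition \ref{prop:extend} shows that (a) implies (b), and (c) clearly implies (a).

For the remaining implication we use the theorem of Bowden, Crowley and Stipsicz
\cite[Theorem 1.2]{bcs}, which reads as follows in dimension five. Let $\zeta:M\to BU$ classify
the stable complex normal bundle of $(M,\xi)$. Factor it as $M\to B\to BU$, where the first map is
bijective on $\pi_1$ and onto on $\pi_2$, and the second is a fibration that is injective on
$\pi_2$ and bijective on higher homotopy groups. Then (c) holds if and only if $M$ is
null-bordant as a manifold with normal $B$-structure.

The hypothesis on $c_1$ says that $\zeta$ is onto on $\pi_2$. We may therefore take
$B=B\pi\times BU$, and the corresponding bordism group is $\Omega^U_5(B\pi)$.
\end{proof}

\begin{ex}
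Suppose in addition that the integral homology of $\pi$ is torsion-free, as it is for free groups,
free abelian groups, orientable surface groups and right-angled Artin groups. The
Atiyah--Hirzebruch spectral sequence then degenerates, so $\Omega^U_5(B\pi)$ is torsion-free and is
detected by rational characteristic numbers. Let $f:M\to B\pi$ be the classifying map. In the
situation of Theorem \ref{th:five}, $\xi$ is homotopic to a CR structure if and only if the four
classes
$$ f_*[M],\ \ \ f_*(c_1\cap[M]),\ \ \ f_*(c_1^2\cap[M]),\ \ \ f_*(c_2\cap[M]) $$
vanish in $H_*(B\pi;\QM)$. In this case the rational obstructions are the only ones, in contrast
with Theorem \ref{th:main}.
\end{ex}

\bigskip

\end{document}
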